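\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Efr}{\mathbb{E}^{\mathrm{fr}}_{n+1}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
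\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ser}{Ser}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\title{Framed little disks and the spectral sequences of string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meier showed that the Serre spectral sequence of the map $L^nM\to L^nB$ induced by a fiber bundle of oriented manifolds is multiplicative for the Chas--Sullivan product. We prove that the Serre filtration itself is an algebra over the framed little $(n+1)$--disks operad. This holds for all $n\geq 1$, all $\E_\infty$--rings $R$ and all fibrations of $R$--oriented Poincar\'e spaces, without smoothness or connectivity assumptions. When $B$ is a point, it proves the framed chain-level conjecture of Sullivan--Voronov brane topology. Without orientations we still obtain a filtered $\E_{n+1}$--ring. We also show that $n+1$ is optimal, and that the corresponding statement for the evaluation fibration $L^nM\to M$ is false for every $n$.
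\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed oriented manifold of dimension $d$, and put $L^nM=\Map(S^n,M)$ for $n\geq1$. Chas and Sullivan \cite{CS} made $H_{*+d}(L^1M)$ into a Batalin--Vilkovisky algebra, and Cohen and Jones \cite{CJ} lifted its product to spectra. For general $n$, Sullivan and Voronov \cite[Chapter 5]{CV} described an action of the homology of the framed little $(n+1)$--disks operad $\Efr$ on $H_{*+d}(L^nM)$. Besides the product, this gives a bracket of degree $n$ and operators coming from rotations of the sphere.

Extending work of Cohen, Jones and Yan \cite{CJY}, Meier \cite[Theorems 4.6 and 4.7]{Me} proved that two Serre spectral sequences in generalized homology respect the product. One belongs to the evaluation map $L^nM\to M$. The other belongs to $L^n\pi\colon L^nM\to L^nB$, for a smooth bundle $\pi\colon M\to B$ of oriented manifolds. We show that the second one carries the whole structure of Sullivan and Voronov, coherently and before passing to homotopy groups.

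By a \emph{Poincar\'e fibration} we mean a map $\pi\colon M\to B$ of Poincar\'e spaces, of dimensions $d=b+f$ and $b$, whose homotopy fibers are finitely dominated. Bundles of closed topological manifolds are examples. Let $\Gamma_\gamma$ be the homotopy fiber of $L^n\pi$ over $\gamma$. For constant $\gamma$ it is $L^nF$, where $F$ is a fiber of $\pi$. Write $R[X]=R\otimes\Sigma^\infty_+X$.

{\renewcommand{\thethm}{\ref{main}}
\begin{thm}
Let $R$ be an $\E_\infty$--ring and $\pi\colon M\to B$ a Poincar\'e fibration with $M$ and $B$ both $R$--oriented. Then the Serre filtration
\[A^q=\Sigma^{-b}\colim_{\gamma\in L^nB}\tau_{\geq q}\Sigma^{-f}R[\Gamma_\gamma]\]
of $\Sigma^{-d}R[L^nM]$ is an $\Efr$--algebra in filtered $\tau_{\geq *}R$--modules, on which $O(n+1)$ acts by reparametrization. The product induces the Chas--Sullivan product on $R_{*+d}(L^nM)$, and the Chas--Sullivan product with local coefficients on $E^2_{pq}=H_{p+b}(L^nB;R_{q+f}(\Gamma))$.
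\end{thm}}

In particular every page has a bracket of bidegree $(n,0)$ for which the differential is a derivation. For $n=1$ and ordinary homology we get a spectral sequence of Batalin--Vilkovisky algebras (Corollary \ref{pages}). The unfiltered statement is of interest by itself.

{\renewcommand{\thethm}{\ref{SV}}
\begin{cor}
For every $R$--oriented Poincar\'e space $M$ of dimension $d$ and every $n\geq1$, the Chas--Sullivan product and the action of $O(n+1)$ extend to an $\Efr$--algebra structure on the $R$--module $\Sigma^{-d}R[L^nM]$.
\end{cor}}

For a discrete ring $R$ this is the framed chain-level conjecture of brane topology. It goes back to \cite[Section 5.4]{CV} and is formulated in the introductions of \cite{GTZ} and \cite{Po}.

Orientations are used only for the framing. For any Poincar\'e fibration, the Serre filtration of the Thom spectrum that generalizes $(L^nM)^{-TM}$ is a filtered $\E_{n+1}$--ring (Theorem \ref{unoriented}). The same theorem covers coefficients in any ring spectrum, and so contains Meier's theorem on looped bundles of closed manifolds. For $n\geq2$ and ordinary homology, the framed structure needs no orientations either (Proposition \ref{twisted}). In the other direction, Proposition \ref{sharp} shows that our structure does not extend to $\E_{n+2}$ in general, and that the filtration of the evaluation fibration is not compatible with the bracket.

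The proofs rest on one abstract result, Theorem \ref{abstract}. It produces an $\Efr$--algebra from any object that satisfies Poincar\'e duality in a suitable theory of coefficients. We then construct a theory whose objects are fibrations and in which the homology of a fibration records its Serre filtration.

Several parts of this picture were known. Multiplicative spectral sequences were also constructed by Le Borgne \cite{LB}, Gruher and Salvatore \cite{GS} and Riegel \cite{Ri}. Unframed and unfiltered $\E_{n+1}$--structures on chains are due to Hu \cite{Hu} and, for $n$--connected Poincar\'e spaces, to Ginot, Tradler and Zeinalian \cite{GTZ}. For $n=1$, unfiltered framed structures were obtained by Brav and Rozenblyum \cite{BR}, and an open-closed field theory by Bianchi \cite{Bi}. For all $n$, Pourcelot \cite{Po} constructed a framed structure on $L^nM$ in the category of spans, leaving the passage to chains open.

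We borrow three ideas. The first is the brane action of To\"en, Mann--Robalo and Pourcelot \cite{To,MR,Po}. The second is the observation of Brav and Rozenblyum that a framing can be recovered from an equivariant module with an invariant generator; Proposition \ref{recognition} is a version of their theorem for all $n$. The third is the use of additive presheaves to encode Whitehead towers, as in Pstr\k{a}gowski's synthetic spectra \cite{Ps}. As far as we know, Theorem \ref{main} is new for every $n$, and Corollary \ref{SV} for $n\geq2$. Unlike \cite{Me}, we consider neither open manifolds nor the Goresky--Hingston coproduct.

Section 2 collects the results that we quote. Section 3 constructs the framed structure in an abstract setting. Section 4 applies it to the Serre filtration. Section 5 treats non-orientable spaces and the example that limits further improvements.

\section{Preliminaries}
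Categories and operads are $\infty$--categories and $\infty$--operads, and limits, colimits and fibers are homotopy invariant. We fix $n\geq1$ and put $G=O(n+1)$. The category of $\E_1$--algebras in $\cV$ is $\Alg(\cV)$.

\subsection{Coefficient theories}\label{coeff}
\begin{defi}
Let $\cT$ be a category with finite limits. A \emph{coefficient theory} on $\cT$ is a functor $\cD\colon\cT^{op}\to\mathrm{CAlg}(\mathrm{Pr}^L)$ such that each $g^*=\cD(g)$ has a left adjoint $g_!$, and these left adjoints satisfy base change and the projection formula.
\end{defi}

We write $\cV=\cD(*)$, denote every map to the terminal object by $p$, and put $[Y]=p_!\one_Y\in\cV$. The basic example is that of local systems on spaces, $\cD(Y)=\Mod_R^Y$. There $p_!$ is the colimit and $[Y]=R[Y]$.

By Macpherson \cite{Ma}, or by \cite[Theorem B]{CLL}, a coefficient theory extends to a lax symmetric monoidal $2$--functor on the $2$--category of spans in $\cT$. It sends a span $Y\xleftarrow{g}U\xrightarrow{g'}Y'$ to $g'_!g^*$. Symmetric monoidal transformations that commute with the functors $g_!$ extend as well. Being lax symmetric monoidal, the extension takes values in $\Mod_\cV(\mathrm{Pr}^L)$. On the endomorphisms of the terminal object it is the functor $Y\mapsto[Y]$.

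For $g\colon Y\to Y'$, the right adjoint $g_*$ of $g^*$ is lax symmetric monoidal. We call this structure the \emph{cup product}. The \emph{cap product} is
\[g_*\cF\otimes g_!\cG\simeq g_!(g^*g_*\cF\otimes\cG)\to g_!(\cF\otimes\cG).\]

\begin{defi}\label{orient}
An \emph{orientation} of $g$ is an invertible object $\LL\in\cD(Y')$ with a map $\theta\colon\LL\to g_!\one$ such that the cap product with $\theta$ is an equivalence $g_*\cF\otimes\LL\to g_!\cF$ for every $\cF$. An orientation of an object is one of its map to $*$.
\end{defi}

Orientations compose. If $g$ is oriented by $g'^*\LL_1$ and $g'$ by $\LL_2$, then $g'g$ is oriented by
\[\LL_1\otimes\LL_2\to\LL_1\otimes g'_!\one\simeq g'_!g'^*\LL_1\to g'_!g_!\one,\]
since the cap product with this class is the composite of the two cap products.

\subsection{Poincar\'e spaces}\label{PD}
We recall the theory of dualizing spectra \cite{Kl,Cn}. A map of spaces $g\colon Y\to Y'$ with finitely dominated fibers has a dualizing spectrum $\omega_g$, which is a local system of spectra on $Y$. It comes with a class $\mathbb S\to g_!\omega_g$ whose cap product is an equivalence
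\[g_*\cF\simeq g_!(\omega_g\otimes\cF)\]
for local systems $\cF$ with values in any stable presentable category. These data are compatible with base change, and $\omega_{g'g}\simeq\omega_g\otimes g^*\omega_{g'}$.

A \emph{Poincar\'e space} of dimension $d$ is a finitely dominated space $M$ for which all stalks of $\omega_M$ are $S^{-d}$. For a closed manifold, $\omega_M=S^{-TM}$. An \emph{$R$--orientation} is an equivalence of $R\otimes\omega_M$ with the constant system $\Sigma^{-d}R$. It gives an orientation in the sense of Definition \ref{orient} for local systems of $R$--modules, with $\LL=\Sigma^dR$. For a Poincar\'e fibration $\pi$ we have $\omega_\pi\simeq\omega_M\otimes\pi^*\omega_B^{-1}$. Hence $R$--orientations of $M$ and $B$ give an equivalence $R\otimes\omega_\pi\simeq\Sigma^{-f}R$.

\subsection{Operads}
The colors of $\Efr$ are the manifolds diffeomorphic to $\mathbb R^{n+1}$, and its operations are smooth embeddings of disjoint unions. Thus $\Efr\simeq\E_{n+1}\rtimes G$. It receives a map from the more usual framed operad $\E_{n+1}\rtimes SO(n+1)$. We use three results of Lurie, with $\cV$ presentably symmetric monoidal.

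\begin{enumerate}
\item[(O1)] Taking products of embeddings identifies $\E_{n+1}\rtimes O(n)$--algebras in $\cV$ with $\E_n\rtimes O(n)$--algebras in $\Alg(\cV)$ \cite[5.1.2.2, 5.4.2.14]{HA}.
\item[(O2)] Restriction of algebras along $\phi\colon\cO\to\cO'$ has a left adjoint. It sends $A$ to the algebra whose value at $Y$ is the colimit of $\bigotimes_iA(X_i)$ over the category of operations $(\phi X_1,\dots,\phi X_k)\to Y$. The morphisms of this category are the active morphisms of $\cO$ over $Y$ \cite[Section 3.1.3]{HA}.
\item[(O3)] Let $\cO_1$ be the category of colors of $\cO$. Let $\cO[k;Y]\to(\cO_1)^k$ be the right fibration of $k$--ary operations with target $Y$. Suppose that $\cO'_1$ is a groupoid, and that $\cO_1\to\cO'_1$ and all the functors $\cO[k;Y]\to\cO'[k;\phi Y]$ are weak homotopy equivalences. Then $\cO'$--algebras are the same as $\cO$--algebras that invert all unary operations \cite[2.3.3.11, 2.3.3.23]{HA}; see also \cite[Proposition 2.5]{ACP}.
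\end{enumerate}
Note that $\Efr[k;Y]$ is the ordered configuration space $\Conf_k(Y)$.

\section{The Chas--Sullivan product}
\subsection{The product}\label{product}
Fix a coefficient theory and an object $X\in\cT$. For a finite complex $W$, let $X^W$ be the limit of the constant diagram on $W$ with value $X$. We have the evaluation $\ev\colon X^{S^n}\to X$, and the pinch map gives a concatenation $X^{S^n}\times_XX^{S^n}\to X^{S^n}$.

Let $\cA\in\cD(X^{S^n})$ be equipped with a pairing over the concatenation. For local systems this means a natural map $\cA_\alpha\otimes\cA_\beta\to\cA_{\alpha*\beta}$. It induces a Pontryagin product on $\ev_!\cA$. The \emph{Chas--Sullivan product with coefficients in $\cA$} is the composite of the cup and Pontryagin products,
\[p_*\ev_!\cA\otimes p_*\ev_!\cA\to p_*(\ev_!\cA\otimes\ev_!\cA)\to p_*\ev_!\cA.\]
If no coefficients are mentioned, $\cA=\one$.

For local systems on a Poincar\'e space $X$, we have $p_*\ev_!\cA\simeq\colim_{L^nX}\ev^*\omega_X\otimes\cA$. If $X$ is a closed manifold, duality turns the cup product into the cross product followed by the Pontryagin--Thom map of the diagonal \cite{CK}. So this is the product of \cite{CJ} and \cite[Section 3]{Me}, up to the usual choice of signs in the Thom isomorphism.

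\subsection{Algebras of endomorphisms}
Let $\cM$ be the topological category of finite disjoint unions of closed disks $D^n$ and closed smooth $n$--manifolds, with smooth embeddings as morphisms. It is symmetric monoidal under disjoint union. For $\Sigma\in\cM$, let $r\colon X^\Sigma\to X^{\partial\Sigma}$ be the restriction, and put
\[Z(\Sigma)=\End(r_!\one)\in\Alg(\cV).\]
Here $\End$ is the endomorphism object in the $\cV$--linear category $\cD(X^{\partial\Sigma})$.

\begin{prop}\label{End}
The algebras $Z(\Sigma)$ form a lax symmetric monoidal functor $\cM\to\Alg(\cV)$ with the following properties.
\begin{enumerate}
\item For closed $P$ we have $Z(P)=\End([X^P])$, equivariantly for diffeomorphisms of $P$.
\item We have $Z(D^n)\simeq p_*\ev_!\one$, and its product is the Chas--Sullivan product.
\item Let $j\colon D^n\to P$ be an embedding, and let $\cG_j$ be the $!$--pushforward of $\one$ along $X^P\to X^{D^n}\simeq X$. Naturally in $j$, the action of $Z(D^n)$ on $[X^P]=p_!\cG_j$ is the cap product followed by the pinch map,
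\[p_*\ev_!\one\otimes p_!\cG_j\to p_!(\ev_!\one\otimes\cG_j)=[X^{S^n\vee P}]\to[X^P].\]
\end{enumerate}
\end{prop}
\begin{proof}
To an embedding $e\colon\Sigma\to\Sigma'$ we attach the cospan
\[\partial\Sigma\to W(e)\leftarrow\partial\Sigma',\qquad W(e)=\Sigma'\setminus e(\operatorname{int}\Sigma).\]
The pairs $(e,y)$ with $y\in W(e)$ form a fibration over the embedding space. Indeed, radial projection in the disks exhibits this family as a fiberwise deformation retract of a locally trivial one, in which each embedded disk loses only its center. These fibrations are strictly compatible with precomposition, postcomposition and disjoint union. Hence $W$ is a symmetric monoidal functor from the twisted arrow category of $\cM$ to finite complexes.

For composable embeddings, $W(e'e)$ is the homotopy pushout of $W(e)$ and $W(e')$ along $\partial\Sigma'$. This is clear if all disks land in interiors, and we reduce to that case by shrinking them. By \cite[Corollary 2.1.3]{MR}, recalled in \cite[Section 2.1]{Po}, a functor with this property is the same as a symmetric monoidal functor from $\cM$ to cospans.

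Apply $X^{(-)}$ and then $\cD$. We obtain a lax symmetric monoidal functor $\Sigma\mapsto\cD(X^{\partial\Sigma})$ with values in $\Mod_\cV(\mathrm{Pr}^L)$. The unit $\emptyset$ of $\cM$ is initial, so this functor lifts to $\cV$--linear categories with a distinguished object. The distinguished object is $r_!\one$, because $W(\emptyset\to\Sigma)=\Sigma$. Taking its endomorphisms is right adjoint to the symmetric monoidal functor $A\mapsto(\mathrm{RMod}_A,A)$ \cite[4.8.5.11, 4.8.5.16]{HA}, and is therefore lax symmetric monoidal. This constructs $Z$ and proves (1).

Let $Y=X^{S^{n-1}}$, and let $c\colon X\simeq X^{D^n}\to Y$ be the restriction. Since $X\times_YX=X^{S^n}$, base change gives $c^*c_!\one\simeq\ev_!\one$. By adjunction, $Z(D^n)\simeq p_*\ev_!\one$. For $z\colon c_!\one\to c_!\one$, write $z^\flat\colon\one\to c^*c_!\one$ for its adjoint. Then $z=\epsilon\circ c_!z^\flat$, where $\epsilon$ is the counit. All functors below are $\cV$--linear, so computations with $z$ apply equally to maps $V\to Z(D^n)$ from any $V\in\cV$.

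For (2), put $T=c^*c_!$. Evaluation at a point of $S^{n-1}$ makes $c$ a map over $X$. The projection formula then gives $T\cF\simeq\cF\otimes T\one$, and so
\[(z_1z_2)^\flat=c^*\epsilon\circ Tz_1^\flat\circ z_2^\flat=c^*\epsilon\circ(z_1^\flat\otimes z_2^\flat).\]
The map $c^*\epsilon$ is induced by the projection $X\times_YX\times_YX\to X\times_YX$ that omits the middle factor. This projection is the concatenation.

For (3), let $c'\colon X^{W(j)}\to Y$ be the restriction. The functor attached to $j$ is $p_!c'^*\simeq p_!(-\otimes c'_!\one)$, and $\cG_j\simeq c^*c'_!\one$. By the projection formula, this functor sends $c_!z^\flat$ to $p_!(z^\flat\otimes\cG_j)$, which is the cap product with $z^\flat$. It sends $\epsilon$ to the map induced by restriction along
\[D_1\cup W(j)\subset D_1\cup D_0\cup W(j).\]
Here $D_0=j(D^n)$, and $D_1$ is a second disk with the same boundary. After collapsing $D_0$, this inclusion is the pinch map $P\to S^n\vee P$.
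\end{proof}

\subsection{The framed structure}
Let $\cQ$ be the suboperad of $\cM$ with colors $D^n$ and $S^n$ in which the maps $S^n\to S^n$ are required to be isometries. Its full suboperad on $D^n$ is $\E_n\rtimes O(n)$. By (O1), $Z(D^n)$ is therefore an $\E_{n+1}$--algebra with $O(n)$--symmetry. The next result enlarges the symmetry group to $G$. For $n=1$, compare \cite{BR}.

\begin{prop}\label{recognition}
Let $\cV$ be presentably symmetric monoidal and $Z$ a $\cQ$--algebra in $\Alg(\cV)$. Let $N$ be a $G$--equivariant left $Z(S^n)$--module and $u\colon\one\to N$ a $G$--equivariant map. Suppose that, for some embedding $D^n\to S^n$, the composite
\[Z(D^n)\to Z(S^n)\xrightarrow{\ \cdot u\ }N\]
is an equivalence. Then the $\E_{n+1}$--structure of $Z(D^n)\simeq N$ extends to an $\Efr$--structure in which $G$ acts as it does on $N$. The construction is functorial in $(\cV,Z,N,u)$.
\end{prop}
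\begin{proof}
Let $I=(0,1)$. We define a topological operad $\cK$ with three colors,
\[\sD=\operatorname{int}D^n\times I,\qquad\sS=S^n\times I,\qquad\sC=\operatorname{int}D^{n+1}.\]
Identify $\sS$ with $\sC\setminus0$ by $(x,t)\mapsto tx$. The following embeddings are called \emph{admissible}:
\begin{itemize}
\item products $\varphi\times\iota$ with source and target in $\{\sD,\sS\}$, where $\varphi$ is a unary operation of $\cQ$ and $\iota\colon I\to I$ is increasing and affine;
\item such products with target $\sS$, followed by $\sS\subset\sC$;
\item the maps $\lambda g\colon\sC\to\sC$ with $0<\lambda\leq1$ and $g\in G$.
\end{itemize}
They are closed under composition. An operation of $\cK$ is a tuple of admissible embeddings with disjoint images. It has at most one input $\sC$. We denote full suboperads by listing their colors as subscripts. Shrinking the embeddings towards their centers shows that
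\begin{equation}\label{conf}
\cK(\underbrace{\sD,\dots,\sD}_k;Y)_{hO(n)^k}\simeq\Conf_k(Y)\qquad\text{for }Y=\sD,\sS.
\end{equation}
In particular $\cK_\sD\simeq\E_{n+1}\rtimes O(n)$. We will turn the given data into a $\cK$--algebra and then apply (O3) to $\cK_{\sD\sC}\to\Efr$.

\emph{Step 1: the colors $\sD$ and $\sS$.} By (O1), $Z(D^n)$ is a $\cK_\sD$--algebra. Extend it by (O2) to a $\cK_{\sD\sS}$--algebra $A$. This does not change the value at $\sD$. Products of embeddings give a bifunctor of operads $\cQ\times\E_1\to\cK_{\sD\sS}$. Restricting $A$ along it, we get a $\cQ$--algebra $Z'$ in $\Alg(\cV)$ which agrees with $Z$ on disks and has $Z'(S^n)=A(\sS)$.

We claim that $Z'$ is freely generated by its restriction to disks. Let $\mathcal J$ be the category of finite unions of disks embedded in $S^n$. It is sifted \cite[5.5.2.15]{HA}. Sifted colimits in $\Alg(\cV)$ are computed in $\cV$ and commute with tensor products. So it suffices to show that $V\mapsto V\times I$ is a cofinal functor from $\mathcal J$ to the category that computes $A(\sS)$ in (O2).

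By \eqref{conf}, the classifying spaces of the relevant comma categories are the fibers of the maps
\[\colim_{V\in\mathcal J}\Conf_k(V\times I)\to\Conf_k(\sS).\]
By \cite[5.5.2.13]{HA}, we may replace $\mathcal J$ by the poset of open subsets of $S^n$ that are finite disjoint unions of disks. For a given configuration, the subsets containing its projection to $S^n$ form a cofiltered poset. The maps are therefore equivalences by the Seifert--van Kampen theorem \cite[A.3.1]{HA}. This proves the claim.

We obtain a map $Z'\to Z$ which is the identity on disks. Through it, $N$ becomes a $G$--equivariant $A(\sS)$--module.

\emph{Step 2: the color $\sC$.} Let $\cP$ be the operad with colors $I$ and $[0,1)$ whose operations are disjoint increasing affine embeddings, where embeddings of $[0,1)$ must fix $0$. A $\cP$--algebra is an algebra $T$ together with a left $T$--module and a map from $\one$ to this module. Sending $I$ to $\sS$ and $[0,1)$ to $\sC$ gives a map $\cP\to\cK$ which commutes with rotations. Hence there is a restriction functor
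\begin{equation}\label{square}
\Alg_\cK(\cV)\to\Alg_{\cK_{\sD\sS}}(\cV)\times_{\Alg(\cV)^{BG}}\Alg_\cP(\cV)^{BG}.
\end{equation}
We show that it is an equivalence. Both sides have forgetful functors to $\Alg_{\cK_{\sD\sS}}(\cV)\times\cV^{BG}$ which are conservative and preserve sifted colimits. By \cite[4.7.3.16]{HA}, it is enough to compare the free objects on a pair $(A',V)$.

On the right, the free object consists of $A'$ and the module $A'(\sS)\sqcup(A'(\sS)\otimes V)$. On the left, apply (O2) to $\cK_{\sD\sS}\sqcup BG\to\cK$, where $BG$ is the operad of unary operations on $\sC$. The values at $\sD$ and $\sS$ are unchanged. The indexing category at $\sC$ is a disjoint union of two parts.

The first part consists of the operations without an input $\sC$. Its terminal object is $\sS\subset\sC$. The second consists of the operations with one input $\sC$. Such an operation is given by $\lambda$, $g$ and an operation into the shell $\{\lambda<|x|<1\}\cong\sS$. Since the choice of $\lambda$ is contractible, the operation $(\sS,\sC)\to\sC$ that cuts $\sC$ at radius $\frac12$ is terminal. The colimit is thus again $A'(\sS)\sqcup(A'(\sS)\otimes V)$. Both terminal objects come from $\cP$, so the comparison map is an equivalence.

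Applying the inverse of \eqref{square} to $(A,N,u)$, we extend $A$ to a $\cK$--algebra with $A(\sC)=N$.

\emph{Step 3: forgetting the origin.} In $\cK_{\sD\sC}$ the endomorphism spaces of $\sD$ and $\sC$ are equivalent to $O(n)$ and $G$. There is no map $\sC\to\sD$. The space of maps $\sD\to\sC$ is equivalent to the frame bundle of $S^n$, which is a $G$--torsor. It follows that our hypothesis makes $A$ invert all unary operations of $\cK_{\sD\sC}$. It also follows that the inclusion of the full subcategory $BG$ on $\sC$ has a left adjoint. Hence $\cK_{\sD\sC}\to\Efr$ is a weak homotopy equivalence on categories of colors.

It remains to show that $\cK_{\sD\sC}[k;Y]\to\Conf_k(Y)$ is a weak homotopy equivalence. For $Y=\sD$ this is \eqref{conf}. Let $\cX=\cK_{\sD\sC}[k;\sC]$. Let $\cX_0$ be the groupoid of operations with no input $\sC$, and $\cX_i$ that of operations whose $i$th input is $\sC$. Every noninvertible arrow goes from $\cX_0$ to some $\cX_i$. If $\cX_{0i}$ is the space of these arrows, the classifying space of $\cX$ is the pushout of
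\[\cX_0\leftarrow\coprod_{i=1}^k\cX_{0i}\to\coprod_{i=1}^k\cX_i.\]
On the other side, $\Conf_k(\sC)$ is covered by $U_0=\Conf_k(\sS)$ and the pairwise disjoint open sets
\[U_i=\{x:|x_i|<|x_l|\text{ for all }l\neq i\}.\]
So it is the pushout of $U_0\leftarrow\coprod_i(U_0\cap U_i)\to\coprod_iU_i$.

The map $\cX\to\Conf_k(\sC)$ sends an operation to its centers. It sends an arrow to a path which moves each center within the corresponding input of the target operation. For an arrow into $\cX_i$, this path stays in $U_i$. We therefore have a map between the two pushout diagrams.

The map $\cX_0\to U_0$ is an equivalence by \eqref{conf}. So is $\cX_i\to U_i$, since forgetting the $i$th entry identifies both sides with $\Conf_{k-1}(\sS)$. Over this space, $\cX_{0i}$ has fiber $\cK(\sD;\sC)_{hO(n)}$, while the fiber of $U_0\cap U_i$ is a punctured ball. The map between these fibers is an equivalence by \eqref{conf} with $k=1$. Thus (O3) applies, and the restriction of $A$ to $\cK_{\sD\sC}$ comes from an $\Efr$--algebra.
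\end{proof}

\begin{thm}\label{abstract}
Let $X$ be an object with an orientation $(\LL,\theta)$ in a coefficient theory. Then $\LL^{-1}\otimes[X^{S^n}]$ is an $\Efr$--algebra in $\cV$, on which $G$ acts by reparametrization. Its underlying $\E_{n+1}$--algebra is identified with $Z(D^n)=p_*\ev_!\one$ by the cap product with $\theta$. In particular its product is the Chas--Sullivan product.
\end{thm}
\begin{proof}
By Proposition \ref{End}(1), $N=\LL^{-1}\otimes[X^{S^n}]$ is a $G$--equivariant $Z(S^n)$--module. The inclusion of constant maps $X\to X^{S^n}$ is equivariant for the trivial action on $X$. Together with $\theta\colon\LL\to[X]$, it gives an equivariant map $u\colon\one\to N$.

Embed $D^n$ as a hemisphere and keep the notation of the proof of Proposition \ref{End}. The functor $\cD(Y)\to\cV$ attached to this embedding is $p_!c^*$. The constant maps form the diagonal of $X^{S^n}=X\times_YX$, and under base change the diagonal induces the unit $\eta\colon\one\to c^*c_!\one$. Hence $z\in Z(D^n)$ sends $u$ to
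\[p_!(c^*z\circ\eta)\circ\theta=p_!(z^\flat)\circ\theta.\]
In other words, $Z(D^n)\to N$ is the cap product $p_*\cF\to\LL^{-1}\otimes p_!\cF$ for $\cF=c^*c_!\one$. This is an equivalence, so Proposition \ref{recognition} applies.
\end{proof}

For local systems of $R$--modules on spaces we obtain the following.

\begin{cor}\label{SV}
For every $R$--oriented Poincar\'e space $M$ of dimension $d$ and every $n\geq1$, the Chas--Sullivan product and the action of $O(n+1)$ extend to an $\Efr$--algebra structure on the $R$--module $\Sigma^{-d}R[L^nM]$.\qed
\end{cor}

\begin{remark}
The construction also describes the bracket. Consider the binary operation with one disk at the center and the other in the direction $v\in S^n$. By Step 2, it is the action of $Z(D_v)$ on $N$, where $D_v\subset S^n$ is a disk centered at $v$ and $Z(D_v)$ is identified with $N$ by acting on $u$. By Proposition \ref{End}(3), it intersects two families of spheres and forms their connected sum at $v$. The bracket is the value of this family of operations on the fundamental class of $S^n$.
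\end{remark}

\section{Spectral sequences}
\subsection{Preliminaries}
A filtered spectrum is a functor $\mathbb Z^{op}\to\mathrm{Sp}$. For a local system of spectra $\cA$ on a CW complex $X$, put
\[\Ser^q(X;\cA)=\colim_X\tau_{\geq q}\cA.\]
This filters $\colim_X\cA$, and $\pi_{p+q}\gr^q=H_p(X;\pi_q\cA)$.

We use three facts from \cite{An}. The Whitehead tower $\tau_{\geq*}$ is lax symmetric monoidal. Pairings of filtered spectra induce pairings of spectral sequences. Finally, the d\'ecalage of a filtration, formed from its connective covers in the Beilinson $t$--structure, has the same spectral sequence from the second page on.

The $p$th layer of the skeletal filtration of $\colim_X\cA$ is a sum of spectra $\Sigma^p\cA_x$. Its Beilinson covers are therefore obtained by replacing $\cA$ with $\tau_{\geq q}\cA$, and its d\'ecalage is $\Ser(X;\cA)$. If $\cA_x=h\otimes\Sigma^\infty_+Y_x$ for a fibration $Y\to X$, we recover the Serre spectral sequence in $h$--homology used in \cite{Me}.

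For a small additive category $\cB$, let $\widehat\cB$ be the category of additive functors $\cB^{op}\to\mathrm{Sp}$. The Yoneda embedding $\nu\colon\cB\to\widehat\cB$, defined by connective mapping spectra, is fully faithful. Restriction along $\nu$ identifies colimit-preserving functors from $\widehat\cB$ to a stable presentable category with additive functors on $\cB$. In particular $\cB\mapsto\widehat\cB$ preserves adjunctions. A biadditive symmetric monoidal structure on $\cB$ extends by Day convolution. Then $\nu$ is symmetric monoidal, and the extension of a (lax) symmetric monoidal functor is again (lax) symmetric monoidal. See \cite[Section 4.8.1]{HA}, \cite{Ni} and \cite[Section 2]{Ps}. Note that $\nu$ does not commute with suspension when $\cB$ is stable and nonzero.

\subsection{Duality on the base and in the fiber}
Fix an $\E_\infty$--ring $R$ and an uncountable regular cardinal $\kappa$. Let $\cR$ be the category of $\kappa$--compact $R$--modules. It is essentially small, stable and closed under tensor products, retracts and countable colimits. Let $\cT$ be the category of maps $Y\to X$ between spaces of countable homotopy type. It has finite limits, computed separately on $Y$ and $X$, and it contains all Poincar\'e fibrations. Define
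\[\cD(Y\to X)=\lim_{x\in X}\widehat{\cR^{Y_x}}.\]
As a functor $\cT^{op}\to\mathrm{CAlg}(\mathrm{Pr}^L)$, this is the right Kan extension of $Y\mapsto\widehat{\cR^Y}$ from the full subcategory of maps $Y\to*$.

\begin{lemma}\label{theory}
The functor $\cD$ is a coefficient theory. For a morphism $g\colon(Y\to X)\to(Y'\to X')$ with maps on fibers $g_x\colon Y_x\to Y'_{x'}$, we have
\begin{equation}\label{shriek}
(g_!\cF)_{x'}=\colim_{x\in X\times_{X'}\{x'\}}(g_x)_!\cF_x,\qquad(g_x)_!\nu\simeq\nu(g_x)_!.
\end{equation}
\end{lemma}
\begin{proof}
Left Kan extensions along maps of countable spaces exist in $\cR$, and they satisfy base change and the projection formula. Their extensions to the categories $\widehat{\cR^Y}$ are again left adjoint to restriction. Base change and the projection formula persist, because they compare colimit-preserving functors and hold on the image of $\nu$.

Now \eqref{shriek} defines a left adjoint of $g^*$: for given $\cG$, both mapping spaces are $\lim_{x\in X}\Map(\cF_x,g_x^*\cG_{g(x)})$. Fibers of a pullback in $\cT$ are the pullbacks of the fibers, and restrictions and tensor products preserve colimits. So base change and the projection formula for $g_!$ follow from those for the $(g_x)_!$.
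\end{proof}

In this theory $\cV=\widehat\cR$, and $[Y\to X]=\colim_{x\in X}\nu R[Y_x]$. The Whitehead tower is additive and lax symmetric monoidal. It therefore extends to a colimit-preserving lax symmetric monoidal functor $\Theta$ from $\cV$ to filtered $\tau_{\geq*}R$--modules. Naturally in $Y\to X$, we have
\begin{equation}\label{serre}
\Theta[Y\to X]=\Ser(X;R[Y_\bullet]).
\end{equation}

Let $\pi\colon M\to B$ be a Poincar\'e fibration with fibers $F_x$. We regard it as an object $\bM$ of $\cT$ and factor its map to the terminal object as
\[\bM=(M\to B)\xrightarrow{\ s\ }\bB=(B\xrightarrow{\mathrm{id}}B)\xrightarrow{\ t\ }*.\]
Here $\cD(\bB)=\cV^B$, and $t_!$ and $t_*$ are the colimit and the limit over $B$. Since $F_x$ is finitely dominated, the restriction $\cR\to\cR^{F_x}$ has the right adjoint $\lim_{F_x}$. Hence $s_*$ is given over each $x\in B$ by the colimit-preserving extension of $\lim_{F_x}$.

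\begin{lemma}\label{duality}
If $M$ and $B$ are $R$--oriented, then $\bM$ has an orientation with $\LL=\Sigma^b\nu(\Sigma^fR)$.
\end{lemma}
\begin{proof}
By Section \ref{PD}, there is a map $\Sigma^fR\to R[F_x]$ of local systems on $B$ whose cap product is an equivalence for every object of $\cR^{F_x}$. Applying $\nu$ gives a map $t^*\nu(\Sigma^fR)\to s_!\one$. Over each $x$, its cap product is a transformation of colimit-preserving functors which is invertible on the image of $\nu$. So it is an orientation of $s$.

For $t$, it suffices by Section \ref{PD} to trivialize the local system $\one_\cV\otimes\Sigma^b\omega_B$. It is classified by a map $B\to B\mathrm{Aut}(\one_\cV)$. Let $\rho\colon\cV\to\Mod_R$ be the symmetric monoidal extension of the inclusion of $\cR$. It sends our local system to $R\otimes\Sigma^b\omega_B$. It also induces an equivalence $\mathrm{Aut}(\one_\cV)\simeq\mathrm{Aut}(R)$, because $\nu$ is fully faithful. The $R$--orientation of $B$ thus gives the trivialization, and $t$ is oriented by $\Sigma^b\one_\cV$. Now compose the two orientations.
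\end{proof}

\subsection{Multiplicative structures}
We have $\bM^{S^n}=(L^nM\to L^nB)$. For $\gamma\in L^nB$ with $\ev(\gamma)=x$, evaluation gives a map $\ev_\gamma\colon\Gamma_\gamma\to F_x$. Define a local system on $L^nB$ by
\[\cA_\gamma=\lim_{F_x}(\ev_\gamma)_!R\simeq\colim_{\Gamma_\gamma}R\otimes\ev_\gamma^*\omega_\pi.\]
In the oriented case, $\cA_\gamma=\Sigma^{-f}R[\Gamma_\gamma]$. The cup product over $F_x$ and the concatenation $\Gamma_\alpha\times_{F_x}\Gamma_\beta\to\Gamma_{\alpha*\beta}$ give a pairing $\cA_\alpha\otimes\cA_\beta\to\cA_{\alpha*\beta}$. Over constant maps it is the Chas--Sullivan product of the fiber. The products with local coefficients below refer to this pairing.

\begin{lemma}\label{identify}
Let $Z=Z(D^n)$ be the $\E_{n+1}$--algebra of $\bM$. Then
\[(\Theta Z)^q\simeq\colim_{L^nB}\ev^*\omega_B\otimes\tau_{\geq q}\cA.\]
On the $E^2$--term, its product is the Chas--Sullivan product of $B$ with coefficients in $\pi_*\cA$. On the colimit, it is the Chas--Sullivan product of $M$.
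\end{lemma}
\begin{proof}
By Proposition \ref{End}(2), $Z=t_*s_*\ev_!\one$. By \eqref{shriek} and the description of $s_*$,
\[(s_*\ev_!\one)_x=s_*\colim_{\gamma\in\Omega^n_xB}\nu((\ev_\gamma)_!R)=\colim_{\gamma\in\Omega^n_xB}\nu\cA_\gamma.\]
So $Z=\lim_B\ev_!\nu\cA$, where $\ev$ now denotes $L^nB\to B$. The cup product for $ts$ is the composite of those for $t$ and $s$. The cup product for $s$ is the colimit-preserving extension of the cup product over $F_x$. Hence the product of $Z$ is the Chas--Sullivan product of $B$ with coefficients in $\nu\cA$.

A colimit-preserving lax symmetric monoidal functor between stable presentable categories commutes with $\ev_!$. It also commutes with $\lim_B$, since $B$ is finitely dominated. It therefore respects Chas--Sullivan products with coefficients. Applied to $\Theta$ and $\gr\Theta$, this gives the first two claims. Applied to $\colim\Theta=\rho$, it gives the Chas--Sullivan product of $B$ with coefficients in $\cA$. That is the Chas--Sullivan product of $M$, by the computation above with $\nu$ omitted.
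\end{proof}

\begin{thm}\label{main}
Let $R$ be an $\E_\infty$--ring and $\pi\colon M\to B$ a Poincar\'e fibration with $M$ and $B$ both $R$--oriented. Then
\[A=\Sigma^{-b}\Ser(L^nB;\Sigma^{-f}R[\Gamma])\]
is an $\Efr$--algebra in filtered $\tau_{\geq*}R$--modules, on which $O(n+1)$ acts by reparametrization. Its colimit is the algebra $\Sigma^{-d}R[L^nM]$ of Corollary \ref{SV}. The product on $E^2_{pq}=H_{p+b}(L^nB;R_{q+f}(\Gamma))$ is the Chas--Sullivan product with local coefficients.
\end{thm}
\begin{proof}
By Lemma \ref{duality} and Theorem \ref{abstract},
\[\LL^{-1}\otimes[\bM^{S^n}]=\Sigma^{-b}\colim_{\gamma\in L^nB}\nu(\Sigma^{-f}R[\Gamma_\gamma])\]
is an $\Efr$--algebra in $\cV$ with the stated action of $G$. Its image under $\Theta$ is $A$. Lemma \ref{identify} identifies the product.

To identify the colimit, extend the inclusions $\cR^{Y_x}\subset\Mod_R^{Y_x}$ to functors $\cD(Y\to X)\to\Mod_R^Y$. They form a symmetric monoidal transformation, which commutes with the functors $g_!$ by \eqref{shriek}. It carries the orientation of $\bM$ to that of $M$. By Section \ref{coeff}, it induces a map from the image under $\rho$ of the triple $(Z,N,u)$ of $\bM$ to the triple of $M$. This map is an equivalence on $N$. The functoriality in Proposition \ref{recognition} completes the proof.
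\end{proof}

\begin{cor}\label{pages}
In the situation of Theorem \ref{main}, every class in $(\tau_{\geq0}R)_j(\Efr(k))$ defines a $k$--linear operation of bidegree $(j,0)$ on each page $E^r$, $r\geq2$. These operations compose as in the operad, satisfy the Leibniz rule for the differentials, and converge to the corresponding operations on $R_{*+d}(L^nM)$. In particular each page has a bracket of bidegree $(n,0)$. For $n=1$ and discrete $R$, each page is a differential Batalin--Vilkovisky algebra.
\end{cor}
\begin{proof}
Such a class gives a map of filtered spectra $\Sigma^jA^{\otimes k}\to A$. The bracket comes from $\E_{n+1}(2)\simeq S^n$. The homology of $\E_2\rtimes SO(2)$ is the Batalin--Vilkovisky operad \cite{Ge}.
\end{proof}

We now drop the orientations and weaken the hypothesis on the coefficients. Let $(L^nM)^\omega$ be the Thom spectrum of $\ev^*\omega_M$, and $\Gamma_\gamma^\omega$ that of $\ev_\gamma^*\omega_\pi$.

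\begin{thm}\label{unoriented}
Let $\pi\colon M\to B$ be any Poincar\'e fibration and $h$ a ring spectrum up to homotopy. Then the Serre filtration
\[q\mapsto\colim_{\gamma\in L^nB}\ev^*\omega_B\otimes\tau_{\geq q}(h\otimes\Gamma_\gamma^\omega)\]
of $h\otimes(L^nM)^\omega$ is a ring in the homotopy category of filtered spectra. It induces the Chas--Sullivan products on the $E^2$--term and on the abutment. If $h$ is an $\E_k$--ring with $k\leq n+1$, the filtration is a filtered $\E_k$--ring.
\end{thm}
\begin{proof}
Take $R=\mathbb S$, and choose $\kappa$ so that $h\in\cR$. The filtration is $\Theta(\nu h\otimes Z)$. As $\nu$ is symmetric monoidal and $Z$ is an $\E_{n+1}$--algebra, it has the asserted structure. The proof of Lemma \ref{identify}, with $h\otimes\cA$ in place of $\cA$, identifies the products.
\end{proof}

For an $h$--oriented bundle of closed manifolds, the Thom isomorphisms turn this into the spectral sequence of \cite[Theorem 4.7]{Me}.

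\begin{remark}
Let $P$ be a closed $n$--manifold with an embedded disk. By Proposition \ref{End} and \eqref{serre}, the Serre filtration of $\Map(P,M)\to\Map(P,B)$ is a filtered module over $\Theta Z$. This lifts the corresponding module spectral sequence of \cite[Section 4.3]{Me}.
\end{remark}

\section{Examples}
\subsection{Non-orientable spaces}
For ordinary homology, the obstruction to orientability is classified by a map to $K=B(\mathbb Z/2)$. Spheres of dimension at least two do not detect this space, which lets us remove the orientations from the framed statement.

\begin{prop}\label{twisted}
Let $n\geq2$, let $R$ be a discrete commutative ring, and let $\pi\colon M\to B$ be any Poincar\'e fibration. Then the product on the filtration $\Theta Z$ of Lemma \ref{identify} is part of a filtered $\Efr$--structure. In particular the chains $C_{*+d}(L^nM;\ev^*R^w)$, twisted by the orientation system $R^w$ of $M$, form an $\Efr$--algebra.
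\end{prop}
\begin{proof}
Let $\bK=(K\times K\xrightarrow{\mathrm{pr}_2}K)\in\cT$. The orientation characters of $\omega_\pi$ and $\omega_B$ give a map
\[w\colon\bM\xrightarrow{\ s\ }(K\times B\to B)\xrightarrow{\ t\ }\bK.\]
The fibers of $M\to K\times B$ and of $B\to K$ are the orientation double covers of the $F_x$ and of $B$. They are canonically oriented Poincar\'e spaces, and the deck transformation reverses their orientations. So the $R$--linear dualizing spectra of these two maps are shifts of the sign representation, pulled back from the first and the second copy of $K$ respectively.

The proof of Lemma \ref{duality} now orients $s$ by $\nu(\Sigma^f\mathrm{sign})$ and $t$ by $\Sigma^b\nu(\mathrm{sign})$, with the signs taken on these two copies. Hence $w$ is oriented. Apply Theorem \ref{abstract} to the restriction of $\cD$ to $\cT_{/\bK}$. In this slice the mapping object is $\bM^{S^n}\times_{\bK^{S^n}}\bK$. This equals $\bM^{S^n}$, because $K\simeq L^nK$ for $n\geq2$. Thus $w_*\ev_!\one$ is an $\Efr$--algebra in $\cD(\bK)$.

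The lax symmetric monoidal functor $p_*\colon\cD(\bK)\to\cV$ takes this algebra to $p_*\ev_!\one=Z$ with its Chas--Sullivan product. Finally, apply $\Theta$.
\end{proof}

We do not know whether a framed structure exists without orientations for general $R$.

\subsection{Spheres and the evaluation fibration}
Let $M$ be an $R$--oriented Poincar\'e space. The other spectral sequence of \cite{Me} comes from the filtration
\[\Sigma^{-d}\Ser^q(M;R[\Omega^nM])\simeq\lim_{x\in M}\tau_{\geq q}R[\Omega_x^nM].\]
This is a filtered $\E_n$--algebra for formal reasons: $R[\Omega^n_xM]$ is a local system of $\E_n$--algebras, and $\tau_{\geq*}$ and $\lim_M$ are lax symmetric monoidal. Its product is the Chas--Sullivan product. In this case one cannot go further.

\begin{prop}\label{sharp}
Let $R=\mathbb Q$ and $M=S^d$, with $d\geq n+2$ odd. Then the kernel of $\ev_*\colon H_*(L^nM)\to H_*(M)$ is not an ideal for the bracket. Consequently the $\E_{n+1}$--structure of Corollary \ref{SV} does not lift to the Serre filtration of $L^nM\to M$, and it does not extend to an $\E_{n+2}$--structure.
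\end{prop}
\begin{proof}
Let $\xi\in H^d(M)$ be dual to $[M]$, and let $\sigma\in H^n(S^n)$ be dual to $[S^n]$. Write the pullback of $\xi$ along the evaluation $S^n\times L^nM\to M$ as $1\times\alpha+\sigma\times\beta$, so that $\alpha=\ev^*\xi$. Rationally $M$ is a $K(\mathbb Q,d)$. Hence $L^nM$ is rationally $K(\mathbb Q,d)\times K(\mathbb Q,d-n)$, with fundamental classes $\alpha$ and $\beta$. Choose $y\in H_{2d-n}(L^nM)$ with $\langle\alpha\beta,y\rangle\neq0$. Since $2d-n>d$, we have $\ev_*y=0$.

Let $a\in H_0(L^nM)$ be the class of a constant map. Regard $\xi$ as a graded endomorphism of the constant local system on $M$. For $v\in S^n$, the element $c_!\xi$ of $Z(D_v)$ acts on $R[L^nM]$ as the cap product with $\ev_v^*\xi$, by Proposition \ref{End}(3). On constant maps, $\ev_v$ does not depend on $v$. So this family of operators sends the unit to the constant family $\xi\cap[M]=a$. By the remark after Corollary \ref{SV},
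\[\{a,y\}=\pm(\mathrm{pr}_2)_*\bigl((1\times\alpha+\sigma\times\beta)\cap([S^n]\times y)\bigr)=\pm\beta\cap y.\]
Therefore $\langle\xi,\ev_*\{a,y\}\rangle=\pm\langle\alpha\beta,y\rangle\neq0$. This proves the first claim.

As $\Omega^nM$ is connected, every class has filtration at least $0$, and the classes of filtration at least $1$ form $\ker\ev_*$. In a filtered $\E_{n+1}$--algebra they would form an ideal for the bracket. Finally, the bracket of degree $n$ vanishes in every $\E_{n+2}$--algebra, because $\E_{n+1}(2)\to\E_{n+2}(2)$ is null-homotopic.
\end{proof}

\begin{thebibliography}{CLL}
\bibitem[An]{An} B. Antieau, \emph{Spectral sequences, d\'ecalage, and the Beilinson $t$-structure}, arXiv:2411.09115.
\bibitem[ACP]{ACP} K. Arakawa, V. Carmona, F. Pratali, \emph{Relative dendroidal Rezk nerve and applications}, arXiv:2606.11895.
\bibitem[Bi]{Bi} A. Bianchi, \emph{String topology and graph cobordisms}, arXiv:2511.14978.
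\bibitem[BR]{BR} C. Brav, N. Rozenblyum, \emph{The cyclic Deligne conjecture and Calabi--Yau structures}, arXiv:2305.10323.
\bibitem[CS]{CS} M. Chas, D. Sullivan, \emph{String topology}, arXiv:math/9911159.
\bibitem[Cn]{Cn} B. Cnossen, \emph{Twisted ambidexterity in equivariant homotopy theory}, arXiv:2303.00736.
\bibitem[CLL]{CLL} B. Cnossen, T. Lenz, S. Linskens, \emph{Universality of span 2-categories and the construction of 6-functor formalisms}, arXiv:2505.19192.
\bibitem[CJ]{CJ} R. Cohen, J. Jones, \emph{A homotopy theoretic realization of string topology}, Math. Ann. 324 (2002).
\bibitem[CJY]{CJY} R. Cohen, J. Jones, J. Yan, \emph{The loop homology algebra of spheres and projective spaces}, Progr. Math. 215 (2004).
\bibitem[CK]{CK} R. Cohen, J. Klein, \emph{Umkehr maps}, Homology Homotopy Appl. 11 (2009).
\bibitem[CV]{CV} R. Cohen, A. Voronov, \emph{Notes on string topology}, arXiv:math/0503625.
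\bibitem[Ge]{Ge} E. Getzler, \emph{Batalin--Vilkovisky algebras and two-dimensional topological field theories}, Comm. Math. Phys. 159 (1994).
\bibitem[GTZ]{GTZ} G. Ginot, T. Tradler, M. Zeinalian, \emph{Higher Hochschild cohomology, Brane topology and centralizers of $E_n$-algebra maps}, arXiv:1205.7056.
\bibitem[GS]{GS} K. Gruher, P. Salvatore, \emph{Generalized string topology operations}, Proc. London Math. Soc. 96 (2008).
\bibitem[Hu]{Hu} P. Hu, \emph{Higher string topology on general spaces}, Proc. London Math. Soc. 93 (2006).
\bibitem[Kl]{Kl} J. Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. 319 (2001).
\bibitem[LB]{LB} J.-F. Le Borgne, \emph{String spectral sequences}, arXiv:math/0409597.
\bibitem[Lu]{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem[Ma]{Ma} A. Macpherson, \emph{A bivariant Yoneda lemma and $(\infty,2)$-categories of correspondences}, Algebr. Geom. Topol. 22 (2022).
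\bibitem[MR]{MR} E. Mann, M. Robalo, \emph{Brane actions, categorifications of Gromov--Witten theory and quantum K-theory}, Geom. Topol. 22 (2018).
\bibitem[Me]{Me} L. Meier, \emph{Spectral sequences in string topology}, arXiv:1001.4906.
\bibitem[Ni]{Ni} T. Nikolaus, \emph{Stable $\infty$-operads and the multiplicative Yoneda lemma}, arXiv:1608.02901.
\bibitem[Po]{Po} H. Pourcelot, \emph{Brane actions for coherent $\infty$-operads}, arXiv:2302.12206.
\bibitem[Ps]{Ps} P. Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).
\bibitem[Ri]{Ri} R. Riegel, \emph{A chain-level model for Chas--Sullivan products in Morse homology with differential graded coefficients}, arXiv:2412.18264.
\bibitem[To]{To} B. To\"en, \emph{Operations on derived moduli spaces of branes}, arXiv:1307.0405.
\end{thebibliography}
\end{document}
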